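# The Fiedler dimension of networks of networks at any depth: a series law for arbitrary modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the equilibration time of a network be read from its modules when these are all different, nested over many levels, and joined at several nodes? A series law is known for two-level bundles of identical fibers. We prove one for every weighted network and every hierarchy in which no module holds most of the mass. Two times suffice: the longest relaxation time $\Theta$ of a single module, with its submodules acting as masses, and the longest trapping time $T$ at the gateways of a module. With one gateway per module, the equilibration time lies between $(\Theta+T)/3$ and $5(\Theta+T)$ at any depth. With $b$ gateways the constant $5$ becomes $1+4b^2$. For unrestricted wiring on $k$ levels it grows at most as $\ln^2k$, and this order is optimal. For iterated bundles we obtain a sharp law, with optimal constant $e/(e-1)$, and a composition rule for the Fiedler dimension with any number of levels. We also show that a small-world core can lose control of the Fiedler dimension when module sizes are broadly distributed, even if their mean is finite.

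## I. Introduction

Diffusion and consensus on a network end after a time $\tau_{\rm eq}=1/\lambda_g$, where $\lambda_g$ is the Fiedler eigenvalue of the Laplacian [1]. Its decay with the number of nodes, $\lambda_g\sim N^{-2/d_g}$, defines the Fiedler dimension $d_g$ [2]. In a modular network each level of organization brings its own time scales [3], and one would like to compute $\tau_{\rm eq}$ from the modules, one at a time.

Grimaldi, Gabrielli, and Villegas [4] did this for bundled networks [5], where every node of a base graph carries a copy of one fiber. They found that $\tau_{\rm eq}$ is the sum of a base time and a trapping time, provided the isolated fiber relaxes much faster than the bundle. They deduced a composition rule for $d_g$, and listed hierarchical, interconnected, and random architectures as extensions. Their derivation diagonalizes the base, which requires identical fibers. The exact spectral recursions for multilevel products [6,7] have the same restriction. Decomposition bounds for Markov chains [8] allow arbitrary modules, but they are one-sided and in general lose a factor at each level. Two-sided estimates are known for trees, through Hardy inequalities [9,10], and for general chains through hitting times maximized over all large sets of nodes [11].

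Here we obtain three results. First, the series law holds for arbitrary modules, wiring, and depth, up to explicit factors, and the same estimate locates all the slow modes. Second, for iterated bundles the law takes a sharp form, whose error does not accumulate with the number of levels. Third, these laws give the Fiedler dimension of multilevel bundles and of small-world cores with random modules. All results are analytical.

## II. Diffusion scales in a hierarchy of modules

Consider a connected undirected graph on a set $V$ of $N$ nodes, with link weights $w_{xy}\ge0$, node masses $m_x>0$, and Laplacian

$$
(\hat Lu)(x)=\frac1{m_x}\sum_y w_{xy}\,[u(x)-u(y)]. \tag{1}
$$

Unit masses give the setting of Ref. [4], and general masses give any finite reversible Markov chain. We write $\langle u,v\rangle=\sum_xm_xu(x)v(x)$, $\mathcal E(u)=\langle u,\hat Lu\rangle$ for the energy, and $\operatorname{Var}(u)=\min_{c\in\mathbb R}\|u-c\|^2$. The relaxation times $\tau_1\ge\dots\ge\tau_{N-1}$ are the inverses of the nonzero eigenvalues, and

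$$
\tau_{\rm eq}=\tau_1=\max_u\frac{\operatorname{Var}(u)}{\mathcal E(u)}. \tag{2}
$$

For a bundle with base gap $\ell_1^b$, and fibers with $N_f$ nodes and gap $\lambda_{1,f}$, Ref. [4] proves

$$
\tau_{\rm B}+\tau_{\rm trap}\le\tau_{\rm eq}\le\tau_{\rm B}+\frac{\tau_{\rm trap}}{1-\lambda_g/\lambda_{1,f}}. \tag{3}
$$

Here $\tau_{\rm B}=N_f/\ell_1^b$, and $\tau_{\rm trap}$ is the mean first-passage time to the root of a fiber from a uniform starting point.

These two times alone do not determine the order of $\tau_{\rm eq}$. Take a fixed base, and a fiber whose root carries $r^{3/2}$ leaves and a path of $r$ nodes. Both times are of order $r^{3/2}$, while a function growing linearly along the path gives $\tau_{\rm eq}\gtrsim r^2$. A general law must therefore include the relaxation of every module, and not only that of the base.

A *hierarchy of depth $k\ge2$* is a sequence of partitions $\mathcal P_0=\{V\},\mathcal P_1,\dots,\mathcal P_k$, each refining or equal to the previous one. The parts of $\mathcal P_j$ are the modules of level $j$. The children $C'$ of a module $C$ are the modules of the next level contained in it.

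Each module of level $j\ge1$ has a nonempty set of *gateways* $\partial C\subseteq C$, which contains every node of $C$ with a link leaving $C$. The other nodes form the interior of $C$. If $V_j$ is the set of all gateways of level $j$, we require $V_1\subseteq\dots\subseteq V_k=V$. For example, one may take any dendrogram of communities ending in single nodes, with the nodes that have outside links as gateways. We call $b$ the largest number of gateways of a module of level $1\le j<k$, and $\mu$ the largest fraction of the total mass contained in the interior of a module of level $j\ge1$.

For a module $C$ of level $j\ge1$ we use three spaces of functions, all vanishing outside $C$:

- $H_C$ consists of the functions that are harmonic, $\hat Lh=0$, in the interior. It contains the indicator $1_C$. Its orthogonal projector is $E_C$.
- $U_C$ consists of the functions that vanish on $\partial C$.
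- $Z_C$, for $j<k$, consists of the functions in $\bigoplus_{C'}H_{C'}$ that vanish on $\partial C$.

At level $0$, $H_V$ is the space of constants, and $Z_V$ consists of the functions in $\bigoplus_{C'}H_{C'}$ with zero mean.

The *trapping time* of a module of level $j\ge1$ is

$$
T_C=\max_{v\in U_C}\frac{\|E_Cv\|^2}{\mathcal E(v)}=\|E_CG_CE_C\|, \tag{4}
$$

where $G_C$ is the inverse of $\hat L$ restricted to the interior, extended by zero. We set $T_C=0$ if the interior is empty, and $T=\max_CT_C$. The time $T_C$ is the top eigenvalue of a $|\partial C|\times|\partial C|$ matrix. Since $(G_C1_C)(x)$ is the mean time to reach $\partial C$ from $x$, a module with one gateway has $T_C$ equal to its mass-averaged first-passage time to that gateway.

The *module times* of $C$ are the $\dim Z_C$ eigenvalues of the Rayleigh quotient

$$
\frac{\|u-E_Cu\|^2}{\mathcal E(u)},\qquad u\in Z_C. \tag{5}
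$$

They involve one level only. For $b=1$, they are the relaxation times of the graph obtained from $C$ by contracting each child to a node that carries its total mass. There are $N-1$ module times in all (Appendix A). We order them as $\Theta_1\ge\dots\ge\Theta_{N-1}$ and write $\Theta=\Theta_1$. For a two-level bundle, $T=\tau_{\rm trap}$ and $\Theta=\max\{\tau_{\rm B},1/\lambda_{1,f}\}$.

## III. Relaxation times add at any depth

**Theorem 1.** *For any network and any hierarchy, let $\kappa=\min\{2b,\lceil\log_2k\rceil\}$. Then*

$$
\big|\sqrt{\tau_n}-\sqrt{\Theta_n}\big|\le\kappa\sqrt T\qquad(1\le n\le N-1), \tag{6}
$$

$$
\tau_{\rm eq}\ge\max\{\Theta,(1-\mu)T\}. \tag{7}
$$

*In particular, if $\mu\le1/2$,*

$$
\tfrac13(\Theta+T)\le\tau_{\rm eq}\le(1+\kappa^2)(\Theta+T). \tag{8}
$$

*For $b=1$, the constant $2$ in Eq. (6) cannot be lowered. For unrestricted $b$, there are networks with $\mu\le1/2$ for which $\tau_{\rm eq}/(\Theta+T)$ grows as $\ln^2k$.*

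The proof is given in Appendices A–C. Any function is a sum of one component per module, and the energies of the components add. The part of each component orthogonal to $H_C$ is also orthogonal to the corresponding parts of all the others, and these parts produce the module times. What remains couples the levels. The main step is to show that this coupling, summed over the whole hierarchy, is at most $\kappa\sqrt T$.

The decomposition into components is that of multilevel substructuring [12]. The separation into a diagonal part and a remainder follows the two-weight theory of dyadic operators [13]. For trees, Eq. (8) is a form of the known mass–energy criterion [10].

| Architecture | Lower bound | Upper bound | Optimality |
|---|---|---|---|
| Iterated bundles | $1/2$ | $e/(e-1)$ | upper constant optimal |
| One gateway per module | $1/3$ | $5$ | $\kappa=2$ optimal in Eq. (6) |
| At most $b$ gateways | $1/3$ | $1+4b^2$ | must grow with $b$ |
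| Any wiring, $k$ levels | $1/3$ | $1+\lceil\log_2k\rceil^2$ | order optimal |

*Table I. Bounds on $\tau_{\rm eq}/(\Theta+T)$. The first three rows hold at any depth. The last three assume $\mu\le1/2$.*

Equation (6) shows that every module time much longer than $\kappa^2T$ appears in the spectrum of the whole network, with relative error $O(\kappa\sqrt{T/\Theta_n})$. Equation (8) fixes the Fiedler dimension. A dendrogram has $k<N$, so $\kappa^2=O(\ln^2N)$. For any family of networks with such hierarchies and $\mu\le1/2$,

$$
\frac2{d_g}=\lim_{N\to\infty}\frac{\ln(\Theta+T)}{\ln N}, \tag{9}
$$

whenever either side exists. No self-similarity or separation of time scales is needed. If $b$ is bounded, Eq. (8) determines the logarithmic corrections as well.

## IV. Iterated bundles

When the modules of each level are identical, the law can be made sharp. Start from a base $\Gamma_1$. Attach a copy of a rooted graph $\Gamma_2$ to each of its nodes, then a copy of $\Gamma_3$ to each node of the result, and so on up to $\Gamma_k$. The graphs are connected and arbitrarily weighted, with unit masses, $n_j\ge2$ nodes, and gaps $\ell_j$. A node of $\Gamma_j$ carries a mass $M_j=n_{j+1}\cdots n_k$, and we define

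$$
\theta_j=\frac{M_j}{\ell_j},\qquad t_j=M_j\,\tau_{\rm trap}(\Gamma_j). \tag{10}
$$

Then $\theta_1=\tau_{\rm B}$, $\Theta=\max_j\theta_j$, and $T=\sum_{j\ge2}t_j$ by Eq. (A1). Let $\Theta'=\max_{j\ge2}\theta_j$.

**Theorem 2.** *For every iterated bundle,*

$$
\max_j\Big(\theta_j+\sum_{i>j}t_i\Big)\le\tau_{\rm eq}\le\Theta+T+\Theta'\ln\frac{\tau_{\rm eq}}\Theta. \tag{11}
$$

*For any prescribed $\tau_{\rm B}\ge\Theta'>0$ and $T>0$, equality in the upper bound is approached by a sequence of bundles.*

The proof, in Appendix D, takes the secular equation of Ref. [4] as a single step and sums the steps against a convex function. Since $\ln x\le x/e$, Eq. (11) gives

$$
\tfrac12(\Theta+T)\le\tau_{\rm eq}\le\frac e{e-1}(\Theta+T). \tag{12}
$$

The upper constant is reached in the limit for $\tau_{\rm B}=\Theta'$ and $T=(e-2)\Theta'$.

Equation (11) also says when the series law is exact. It implies $\tau_{\rm eq}-\tau_{\rm B}-T\le\Theta'\ln(e\tau_{\rm eq}/\Theta')$. Hence, if $\delta=\Theta'/(\tau_{\rm B}+T)\le1$,

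$$
0\le1-\frac{\tau_{\rm B}+T}{\tau_{\rm eq}}\le\delta\ln\frac e\delta, \tag{13}
$$

uniformly in the depth. Each level of the fiber must be fast, but the fiber as a whole need not be. For instance, let $\Gamma_j$ be one link of weight $M_j/2$, so that $\theta_j=t_j=1$. Then $\tau_{\rm eq}=k+O(\ln k)$. The fiber is a bundle of the same kind with $k-1$ levels, so $\lambda_g/\lambda_{1,f}\to1$. The series law is thus asymptotically exact in a regime where the upper bound in Eq. (3) does not establish it.

## V. Composition of dimensions

### A. Any number of levels

Fix $k$ and let level $j$ carry a share $s_j=\lim\ln n_j/\ln N$ of the logarithmic mass. Suppose that $\ell_j=n_j^{-2/d_j+o(1)}$. As in Ref. [4], suppose also that the roots are typical, in the sense that $\tau_{\rm trap}(\Gamma_j)=n_j^{\max\{1,2/d_j\}+o(1)}$.

Since $M_jn_j=M_{j-1}$, we have $t_j\le N^{o(1)}\max\{\theta_{j-1},\theta_j\}$. Equation (12) then gives

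$$
\frac2{d_g}=\max_{1\le j\le k}\Big(\frac{2s_j}{d_j}+\sum_{i>j}s_i\Big). \tag{14}
$$

Each level is slowed by all the mass below it, and the slowest level sets the exponent. For $k=2$, the two terms are the base-controlled and fiber-controlled exponents of Ref. [4]. For $k$ levels of equal rings, $d_g=2k/(k+1)$.

### B. Unequal modules on a small-world core

Reference [4] finds that a small-world base imposes its own Fiedler dimension on identical finite-dimensional fibers whose size follows the base diameter. Theorem 1 lets us drop the assumption that the fibers are identical.

Take any unweighted base with $N_b$ nodes, diameter $N_b^{o(1)}$, and gap $N_b^{-2/d_{g,b}+o(1)}$. Attach to its nodes fibers of independent, identically distributed sizes $S_i$, with $\Pr(S>x)=x^{-\alpha+o(1)}$ and $\alpha>1$. Draw the fibers from a family with Fiedler dimension $d_{g,f}$ and typical roots, such as rings or periodic lattices. In Appendix E we show that, in probability,

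$$
d_g=\min\{d_{g,b},\ 2\alpha,\ \alpha\,d_{g,f}\}. \tag{15}
$$

The core therefore imposes its dimension if and only if $\alpha\ge d_{g,b}/\min\{2,d_{g,f}\}$. Below this threshold the largest fiber sets the time scale, like the deepest trap in Bouchaud's model [14]. For the pseudofractal web, $d_{g,b}\simeq3.17$ [4], ring fibers take over for all $\alpha<d_{g,b}$. This includes size distributions with finite mean and variance.

## VI. Outlook

The series law does not depend on the symmetry of bundled networks. Once the relaxation of every module is counted, the two times $\Theta$ and $T$ fix the Fiedler dimension of any network with a hierarchy in which no module holds most of the mass. Depth costs nothing when modules have few gateways, and a squared logarithm otherwise.

Theorem 1 determines $\tau_{\rm eq}$ up to a factor, and gives its exact asymptotics only when $\kappa^2T\ll\Theta$. The best growth of $\kappa$ with the number of gateways remains open: our results place it between orders $\ln b$ and $b$. The proofs also use reversibility, so directed networks are not covered.

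## Appendix A: Splitting the spectrum

Let $H_j=\bigoplus_{C\in\mathcal P_j}H_C$. An interior node has all its neighbors in its own module, so for $j\ge1$, $H_j$ is the space of functions harmonic outside $V_j$. Hence $H_0\subseteq H_1\subseteq\dots\subseteq H_k=\mathbb R^V$, and $H_C\subseteq\bigoplus_{C'}H_{C'}$.

Because the graph is connected, an element of $H_C$ is determined by its values on $\partial C$, and these are arbitrary. Thus $\dim Z_C=\sum_{C'}|\partial C'|-|\partial C|$ at levels $j\ge1$, and $\dim Z_V=|V_1|-1$. These dimensions add up to $N-1$.

The spaces $Z_C$ are mutually orthogonal for the energy. Indeed, let $u\in Z_C$ and $v\in U_{\tilde C}$, where $\tilde C$ has a level $j$ greater than that of $C$. Then $u\in H_j$ and $v$ vanishes on $V_j$, so $\langle v,\hat Lu\rangle=0$. For distinct modules of the same level, no link joins the two interiors.

Counting dimensions, $\mathcal Z=\bigoplus_CZ_C$ is a complement of the constants. Likewise $U_C=Z_C\oplus\bigoplus_{C'}U_{C'}$, orthogonally for the energy. Define the positive semidefinite operator $K_C$ by $\langle f,K_Cf\rangle=\max_{u\in Z_C}\langle f,u\rangle^2/\mathcal E(u)$, with $K_C=0$ if $Z_C=0$. The same formula with $U_C$ in place of $Z_C$ gives $G_C$. Therefore

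$$
G_C=K_C+\sum_{C'}G_{C'}. \tag{A1}
$$

Give $\mathcal Z$ the norm $\mathcal E^{1/2}$. For $u=\sum_Cu_C\in\mathcal Z$, define

$$
Ju=(1-E_V)u,\qquad Au=\sum_C(1-E_C)u_C,\qquad Pu=\sum_{C\text{ of level}\ge1}E_Cu_C. \tag{A2}
$$

The singular values of $J$ are the $\sqrt{\tau_n}$. If $C$ has level $j$, then $(1-E_C)u_C$ is supported in $C$, lies in $H_{j+1}$, and is orthogonal to $H_j$. These vectors are mutually orthogonal and have zero mean. Hence the singular values of $A$ are the $\sqrt{\Theta_n}$, and $J=A+(1-E_V)P$. Weyl's inequality for singular values gives

$$
\big|\sqrt{\tau_n}-\sqrt{\Theta_n}\big|\le\|P\|. \tag{A3}
$$

Appendix B shows that $\|P\|\le\kappa\sqrt T$, which proves Eq. (6).

For Eq. (7), let $u\in Z_C$. Since $1_C\in H_C$,

$$
\operatorname{Var}(u)\ge\min_c\|u-c1_C\|^2\ge\|u-E_Cu\|^2,
$$

so $\tau_{\rm eq}\ge\Theta$. For $v\in U_C$, the Cauchy–Schwarz inequality gives $\operatorname{Var}(v)\ge(1-\mu)\|v\|^2\ge(1-\mu)\|E_Cv\|^2$, so $\tau_{\rm eq}\ge(1-\mu)T$.

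If $\mu\le1/2$, these two bounds give $\Theta+T\le3\tau_{\rm eq}$. Finally, $(\sqrt\Theta+\kappa\sqrt T)^2\le(1+\kappa^2)(\Theta+T)$, which completes Eq. (8).

## Appendix B: The coupling between levels

If $T=0$, then $P=0$ by Eq. (4). We therefore assume $T>0$.

*Bound by the depth.* We use the dyadic argument of Rademacher and Menshov for triangular sums [15]. Let $E_j$ be the projector on $H_j$, $D_1=E_1$, and $D_i=E_i-E_{i-1}$ for $i\ge2$. With $u_j=\sum_{C\in\mathcal P_j}u_C$,

$$
Pu=\sum_{1\le i\le j<k}D_iu_j. \tag{B1}
$$

Summing Eq. (4) over the modules of level $a$ shows that $\|E_av\|^2\le T\mathcal E(v)$ whenever $v$ vanishes on $V_a$.

Assign each pair $i\le j$ to the unique integer $a\in[i,j]$ divisible by the highest power of two, and call that power $s$. The pairs assigned to $a$ are those with $a-s<i\le a\le j<a+s$. Their contribution to Eq. (B1) is

$$
\Big(\sum_{a-s<i\le a}D_i\Big)v_a,\qquad v_a=\sum_{a\le j<\min\{a+s,k\}}u_j.
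$$

Since $v_a$ vanishes on $V_a$, its squared norm is at most $\|E_av_a\|^2\le T\mathcal E(v_a)$.

At fixed $s$, the integers $a$ are odd multiples of $s$. Their ranges of $i$ are disjoint, so their contributions are orthogonal. Their ranges of $j$ are also disjoint, so $\sum_a\mathcal E(v_a)\le\mathcal E(u)$. Each $s$ thus contributes a vector of norm at most $\sqrt{T\mathcal E(u)}$. There are $\lceil\log_2k\rceil$ values of $s$, so $\|P\|\le\lceil\log_2k\rceil\sqrt T$.

*Bound by the number of gateways.* We adapt the proof by Culiuc and Treil of the matrix-weighted Carleson embedding theorem [16], whose use of a free parameter they credit to Nazarov. We give the argument in full, because here the spaces $H_C$ do not come from a fixed matrix weight.

Fix a function $f$ and $\epsilon>0$. For each module of level at least one, set

$$
B_C=\max_{h\in H_C}\Big\{2\langle f,h\rangle-\|h\|^2-\frac\epsilon T\langle h,G_Ch\rangle\Big\}\ge0. \tag{B2}
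$$

The maximizer is $h_C=(1+\epsilon R_C)^{-1}E_Cf$, where $R_C=E_CG_CE_C/T$ acts on $H_C$ and satisfies $0\le R_C\le1$. The restriction of $h_C$ to a child $C'$ is admissible in $B_{C'}$. By Eq. (A1),

$$
\sum_{C'}B_{C'}\ge B_C+\frac\epsilon T\langle h_C,K_Ch_C\rangle.
$$

At level $k$ the $B_C$ add up to $\|f\|^2$. Summing over levels $1,\dots,k-1$ gives

$$
\epsilon\sum_C\|K_C^{1/2}h_C\|^2\le T\|f\|^2. \tag{B3}
$$

We need to remove $\epsilon$. By Cramer's rule, $K_C^{1/2}h_C=p_C(\epsilon)/\det(1+\epsilon R_C)$, where $p_C$ is a vector polynomial of degree at most $b-1$ and $p_C(0)=K_C^{1/2}E_Cf$. The determinant lies between $1$ and $(1+\epsilon)^b$. Put $\epsilon=\tan^2(\phi/2)$ and

$$
g_C(\phi)=\tan(\phi/2)\,\cos^{2b}(\phi/2)\,p_C\big(\tan^2(\phi/2)\big).
$$

This is a trigonometric polynomial of degree at most $b$. Indeed, the monomial $\epsilon^l$ of $p_C$ contributes a multiple of $\sin\phi\,(1-\cos\phi)^l(1+\cos\phi)^{b-1-l}$.

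Since $\cos^{2b}(\phi/2)=(1+\epsilon)^{-b}$, Eq. (B3) shows that the vector $g=(g_C)_C$ has norm at most $\sqrt T\|f\|$ for all $\phi$. Bernstein's inequality, $|q'|\le b\max|q|$ for trigonometric polynomials $q$ of degree at most $b$, applies to the component of $g$ along any unit vector. Hence $\|g'(0)\|\le b\sqrt T\|f\|$. Since $g_C'(0)=p_C(0)/2$,

$$
\sum_C\|K_C^{1/2}E_Cf\|^2\le4b^2T\|f\|^2. \tag{B4}
$$

By the definition of $K_C$ and the Cauchy–Schwarz inequality,

$$
\langle f,Pu\rangle=\sum_C\langle E_Cf,u_C\rangle\le\sum_C\|K_C^{1/2}E_Cf\|\,\mathcal E(u_C)^{1/2}\le2b\sqrt T\,\|f\|\,\mathcal E(u)^{1/2}.
$$

Thus $\|P\|\le2b\sqrt T$.

## Appendix C: Optimality

Both examples have nodes $0,1,\dots,n$, and we first let $m_0\to\infty$. Then $\mu\to0$, and $\operatorname{Var}(v)\to\|v\|^2$ whenever $v(0)=0$.

*One gateway.* This is the usual extremal family for Hardy's inequality. Take a path with $m_j=w_{j-1,j}=q^j$ for $j\ge1$, where $0<q<1$. Level $j$ consists of the single nodes $0,\dots,j-1$ and the module $C_j=\{j,\dots,n\}$, with gateway $j$.

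The mass $W_j$ of $C_j$ satisfies $W_j\le q^j/(1-q)$, and $W_i\le q^{i-j}W_j$ for $i\ge j$. Therefore

$$
\Theta\le\max_j\frac{W_j}{q^j}\le\frac1{1-q},\qquad T_{C_j}=\frac1{W_j}\sum_{i>j}\frac{W_i^2}{q^i}\le\frac1{(1-q)^2}.
$$

The function $v(j)=q^{-j/2}\sin(\pi j/n)$ has $\mathcal E(v)/\|v\|^2=1+q-2\sqrt q\cos(\pi/n)$. As $n\to\infty$, this gives

$$
\liminf\frac{\sqrt{\tau_{\rm eq}}-\sqrt\Theta}{\sqrt T}\ge1+\sqrt q-\sqrt{1-q}.
$$

The right side tends to $2$ as $q\to1$.

*Many gateways.* We use the classical fact that $\ln(1-z)$ is unbounded although its Hankel matrix is bounded, and we realize it as a network. Set $m_x=1$ for $x\ge1$. Let $F$ be the $n\times n$ lower triangular matrix $F_{xy}=1/(x-y+1)$, $x\ge y$. The reciprocal of its generating function is

$$
\frac{-z}{\ln(1-z)}=\int_0^1(1-z)^s\,ds=1-\sum_{l\ge1}\pi_lz^l,\qquad \pi_l=\int_0^1\frac{s(1-s)\cdots(l-1-s)}{l!}\,ds.
$$

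The $\pi_l$ are positive and decreasing, and they sum to one. Thus $F^{-1}=1-Q$, with $Q_{xy}=\pi_{x-y}$ for $x>y$, and $\|F^{-1}\|\le2$.

Let $\Lambda=(1-Q^{\mathsf T})(1-Q)$. For $x<y$,

$$
\Lambda_{xy}=-\pi_{y-x}+\sum_{y<z\le n}\pi_{z-x}\pi_{z-y}<0.
$$

The numbers $\sigma_x=1-\sum_{l<x}\pi_l$ are positive and decreasing, so the row sums $\sigma_x-\sum_{x<z\le n}\pi_{z-x}\sigma_z$ of $\Lambda$ are positive. Hence $w_{xy}=-\Lambda_{xy}$ and $w_{0x}=\sum_y\Lambda_{xy}$ define a connected network, in which $\mathcal E(v)=\|F^{-1}v\|^2$ whenever $v(0)=0$.

Take a single module at each level, with gateways $V_j=\{0,\dots,j-1\}$, so that $k=n+1$ and $b=n$. Column $y$ of $F$ vanishes on $V_y$, is harmonic outside $V_{y+1}$, and has unit energy. It spans the space $Z_C$ of level $y$, while $Z_V=0$. Hence $\Theta\le\sum_{l\ge1}l^{-2}=\pi^2/6$.

The space $H_j$ is spanned by the constants and the columns $y<j$. As $m_0\to\infty$, the constant term of a normalized element vanishes. The trapping time of level $j$ therefore tends to the maximum of $\|\Pi_{[j,n]}F^{\mathsf T}h\|^2/\|h\|^2$ over $h=Fa$ with $a$ supported on $[1,j)$. Here $\Pi$ denotes restriction to a set of indices, and the maximum is zero for $j=1$.

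Let $\tilde F$ be the matrix with the same entries on all of $\mathbb Z$. Hilbert's inequality, which states that the matrix $[1/(r+s+1)]_{r,s\ge0}$ has norm $\pi$, gives $\|\Pi_{\ge i}\tilde F\Pi_{<i}\|\le\pi$ for every $i$. Write $\tilde Fa=h+\eta$, with $\eta$ supported beyond $n$. Then $\|\eta\|\le\pi\|a\|\le2\pi\|h\|$.

Convolutions commute, so $\tilde F^{\mathsf T}\tilde Fa=\tilde F\tilde F^{\mathsf T}a$ and $\|\tilde F^{\mathsf T}a\|=\|\tilde Fa\|\le(1+2\pi)\|h\|$. Since $\tilde F^{\mathsf T}a$ is supported below $j$,

$$
\|\Pi_{[j,n]}F^{\mathsf T}h\|\le\|\Pi_{\ge j}\tilde F\tilde F^{\mathsf T}a\|+\|\Pi_{\le n}\tilde F^{\mathsf T}\eta\|\le\pi(1+4\pi)\|h\|.
$$

Thus $\Theta+T$ is bounded independently of $n$.

On the other hand, $v=F\mathbf 1$ has energy $n$ and satisfies $v(x)\ge\ln x$. For $n\ge3$, Eq. (2) gives $\tau_{\rm eq}\ge(n^{-1}\ln n!)^2\ge(\ln n-1)^2$. The ratio $\tau_{\rm eq}/(\Theta+T)$ therefore grows as $\ln^2k$.

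## Appendix D: The sharp law for iterated bundles

Let $y_j$ be $M_j$ times the equilibration time of the bundle formed by the first $j$ levels. Then $y_1=\tau_{\rm B}$ and $y_k=\tau_{\rm eq}$.

By Ref. [4], adding level $j$ changes the gap from $\lambda$ to the lowest eigenvalue $\lambda'$ of $\hat L_j+\lambda|0\rangle\langle0|$, where $\hat L_j$ is the Laplacian of $\Gamma_j$ and $0$ is its root. The ground state of this matrix is strictly positive. Some combination of the first two modes of $\Gamma_j$ vanishes at the root and has Rayleigh quotient at most $\ell_j$, so $\lambda'<\ell_j$. Hence $y_j>\theta_j$.

The secular equation of Ref. [4] reads

$$
\frac1{\lambda'}=\frac{n_j}\lambda+n_j\sum_{r\ge1}\frac{\phi_r(0)^2}{\ell_{j,r}-\lambda'},
$$

where $\phi_r$ are the normalized modes of $\Gamma_j$ with nonzero eigenvalues $\ell_{j,r}$. Multiplying by $M_j$,

$$
y_j-y_{j-1}=\sum_{r\ge1}\frac{t_{j,r}}{1-\theta_{j,r}/y_j}, \tag{D1}
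$$

with $\theta_{j,r}=M_j/\ell_{j,r}\le\theta_j$ and $t_{j,r}=n_j\phi_r(0)^2\theta_{j,r}$. The $t_{j,r}$ add up to $t_j$. Thus $y_j\ge y_{j-1}+t_j$, which together with $y_j\ge\theta_j$ gives the lower bound in Eq. (11).

For the upper bound, let $\Phi(y)=\int_0^y(1-\Theta'/s)_+\,ds$. This function is convex, and Eq. (D1) gives

$$
\Phi(y_j)-\Phi(y_{j-1})\le(y_j-y_{j-1})\,\Phi'(y_j)\le t_j. \tag{D2}
$$

Summing, $\Phi(\tau_{\rm eq})\le\Phi(\tau_{\rm B})+T=\Phi(\Theta)+T$. Since $\tau_{\rm eq}\ge\Theta\ge\Theta'$, this is the upper bound.

To approach equality, let each $\Gamma_j$, $j\ge2$, be a star of $n$ nodes rooted at its center. Give one link a weight $w_j$, and let the other weights tend to infinity. A single mode then survives in Eq. (D1), with $\ell_j=w_jn/(n-1)$ and $\tau_{\rm trap}=1/(nw_j)$. Choose $w_j$ so that $\theta_j=\Theta'$, which gives $t_j=\Theta'/(n-1)$. Take $k-1=\lfloor(n-1)T/\Theta'\rfloor$, and scale the base weights to obtain the prescribed $\tau_{\rm B}\ge\Theta'$.

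The second inequality in Eq. (D2) is now an equality, and $(y_j-y_{j-1})^2\le t_jy_j$. The $y_j$ are bounded by Eq. (12), so the steps tend to zero uniformly as $n\to\infty$. The loss in the first inequality is at most $(y_j-y_{j-1})[\Phi'(y_j)-\Phi'(y_{j-1})]$. Since $0\le\Phi'\le1$, the total loss is at most the largest step, and it vanishes.

The composition of the maps in Eq. (D1) is an instance of the monotone convolution associated with comb products [17]. The limit above corresponds to Muraki's monotone law of small numbers [18].

## Appendix E: Random fibers

We apply Theorem 1 with $k=2$, taking the fibers as modules and their roots as gateways. In probability, $N=N_b^{1+o(1)}$ and $\max_iS_i=N_b^{1/\alpha+o(1)}$, so $\mu\to0$. It follows that $T=N^{\gamma/\alpha+o(1)}$, with $\gamma=\max\{1,2/d_{g,f}\}$. The module times of the fibers are at most of this order.

It remains to estimate the relaxation time $\theta_V$ of the base with masses $S_i$. Since $S_i\ge1$, we have $\theta_V\ge1/\ell_1^b$. Let $L^+$ be the pseudoinverse of the base Laplacian, and $g_i$ the $i$th column of $(L^+)^{1/2}$. Using functions with zero sum in Eq. (2) gives

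$$
\theta_V\le\Big\|\sum_iS_i\,g_ig_i^{\mathsf T}\Big\|.
$$

Moreover, $|g_i|^2=L^+_{ii}$ is at most the mean effective resistance from $i$, hence at most the diameter.

The matrix Chernoff inequality [19, Theorem 5.1.1] states that independent positive semidefinite $n\times n$ matrices $X_i$ of norm at most $R$ satisfy

$$
\mathbb E\Big\|\sum_iX_i\Big\|\le(e-1)\Big\|\sum_i\mathbb EX_i\Big\|+R\ln n.
$$

Truncate the $S_i$ at $N_b^{1/\alpha+\varepsilon}$, which changes none of them with probability tending to one. The right side is then at most $(e-1)\,\mathbb E[S]/\ell_1^b+N_b^{1/\alpha+\varepsilon+o(1)}$. Markov's inequality, with $\varepsilon$ arbitrary, gives $\theta_V\le N^{\max\{2/d_{g,b},1/\alpha\}+o(1)}$ in probability. Since $\gamma\ge1$, Eq. (8) yields $2/d_g=\max\{2/d_{g,b},\gamma/\alpha\}$, which is Eq. (15).
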